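\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{ter}{Theorem}[section]
\newtheorem{hyp}{Conjecture}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{proof}{\medskip\noindent{\it Proof. }}{\hfill$\Box$\medskip}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Invariants of several supermatrices in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the algebra of polynomial invariants of $d$ supermatrices under simultaneous conjugation by $GL(m|n)$ in characteristic $p>2$. The natural analogue of Donkin's theorem would say that $R$ equals the subalgebra $B$ generated by the coefficients of the Berezinians $\Ber(1+tw)$, where $w$ is a monomial in the supermatrices, and by the $p$-th powers of the invariants of the diagonal blocks. We prove that $R$ and $B$ coincide in degrees at most $\min(m,n)$, and that for $d\geq 2$ the algebra $R$ is the intersection of two explicit localizations of $B$. Nevertheless, $R$ is usually larger than $B$, however large $p$ is. If $mn>0$ and $p>m+n$, then $R=B$ if and only if $d=1$, or $d=2$ and $\min(m,n)=1$. The missing invariants come from de Rham cohomology in characteristic $p$. For $GL(m|1)$ and $p>m+1$ we find all of them: $R$ is generated by $B$ and $2^{d-1}-d$ new invariants.
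\end{abstract}

\section*{Introduction}

Let $GL(m)$ act by simultaneous conjugation on $d$-tuples of $m\times m$ matrices over an algebraically closed field $K$. In characteristic zero the invariants are generated by the traces of monomials in the matrices \cite{pr}. Using good filtrations, Donkin \cite{don} proved that in any characteristic they are generated by the coefficients $\sigma_i(w)$ of the characteristic polynomials of these monomials.

Now let $G=GL(m|n)$ with $m,n\geq 1$, and let $R$ be the algebra of polynomial invariants of $d$ supermatrices. In characteristic zero $R$ is generated by supertraces (see \cite{ber, bz}). Suppose that $\operatorname{char}K=p>2$. For $d=1$, La Scala and Zubkov \cite{lz} used a Donkin-Koppinen filtration of $K[G]$ to embed $R$ into the algebra of supersymmetric polynomials. The generators they conjectured were confirmed by Grishkov, Marko and Zubkov \cite{gmz}. For $d>1$, the only result known to us concerns multilinear invariants. Coulembier, Etingof, Kleshchev and Ostrik \cite{ceko} showed that for $p\leq m+n$ these are not always spanned by products of supertraces.

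The results of \cite{don, lz, gmz} suggest a candidate for $R$. It is the subalgebra $B$ generated by the coefficients of the series $\Ber(1+tw)$ and by the elements $\sigma_i(w_{00})^p$, $\sigma_j(w_{11})^p$, where $w$ runs over the monomials. We show that $B$ determines $R$ for all $m,n$ and all odd $p$. The two algebras agree in degrees at most $\min(m,n)$ (Theorem 2.1), and for $d\geq 2$
$$R=B[D_1^{-1}]\cap B[D_2^{-1}],$$
where $D_1, D_2$ are the $p$-th powers of the discriminants of the first two supermatrices (Theorem 3.1).

However, the analogue of Donkin's theorem is false in every odd characteristic. We have $R\neq B$ whenever $d\geq 3$, and also when $d=2$ and $m,n\geq 2$ (Theorem 6.2). No other choice of generators that is uniform in $m$ and $n$ can repair this, because the new invariants do not extend to supermatrices of large size. They arise from the closed, non-exact differential forms $\bigwedge_{i\in I}y_i^{p-1}dy_i$, where $|I|\geq 3$ is odd. For $GL(m|1)$ with $p>m+1$, we prove that each such $I\subseteq\{1,\ldots,d\}$ gives one new generator and that there are no others (Theorem 6.1). Together these results decide exactly when $R=B$ for $p>m+n$. We do not obtain a list of generators of $R$ when $m,n,d\geq 2$. In that case our description of $R$ is the displayed formula.

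The proof of Theorem 6.1 compares $GL(m|1)$ with $GL(m-1)\times GL(1|1)$. It adapts the Mayer-Vietoris argument for Rickard's idempotent modules \cite{ric} to supermodules with good filtrations. It uses the homology of odd elements introduced by Duflo and Serganova \cite{ds} and studied in odd characteristic in \cite{z}. In characteristic zero, comparisons of this kind are provided by the splitting subgroups of Serganova and Sherman \cite{ss}.

\section{Preliminary definitions and notations}

Let $V=V_0\oplus V_1$ have a basis $v_1,\ldots,v_{m+n}$ whose first $m$ vectors are even and whose last $n$ vectors are odd. Put $G=GL(V)$ and $G_0=GL(V_0)\times GL(V_1)$. Let $A$ be the commutative superalgebra freely generated by the entries of generic supermatrices $X_1,\ldots,X_d$. It is graded by the degrees in $X_1,\ldots,X_d$. The supergroup $G$ acts on $A$ by simultaneous conjugation, and $R=A^G$. An element is $G$-invariant if and only if it is $G_0$-invariant and is killed by the odd part $E$ of the Lie superalgebra of $G$.

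The diagonal blocks of a supermatrix $X$ are denoted by $X_{00}$ and $X_{11}$. Write
$$\Ber(1+tX)=\sum_{r\geq 0}C_r(X)t^r,$$
so that $C_1(X)$ is the supertrace $\str(X)$. Let $F$ be the algebra generated by the elements $\sigma_i(w_{00})^p$ and $\sigma_j(w_{11})^p$, where $w$ runs over the monomials in $X_1,\ldots,X_d$. An even element of the ideal generated by the odd variables has zero $p$-th power, so the elements of $F$ involve only the diagonal blocks of the $X_a$. They are killed by all derivations, whence $F\subseteq R$. Finally, $B$ is the subalgebra of $R$ generated by $F$ and all $C_r(w)$. When the size matters, we write $A_{m|n}$, $R_{m|n}$ and $B_{m|n}$. By \cite{don}, the classical algebra $R_{m|0}$ is generated by the $\sigma_i(w)$. If $p>m$, it is therefore generated by traces.

The next lemma is a form of Amitsur's formula \cite{am}.

\begin{lm}
Let $W$ be a square matrix with entries in $tK\langle X_1,\ldots,X_d\rangle[[t]]$. Then all coefficients of $\Ber(1+W)$ belong to $B$.
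\end{lm}
\begin{proof}
By Gaussian elimination, $1+W$ is a product of two unitriangular matrices and a diagonal one. So we may assume that $W$ has size one. Then $1+W$ is a $t$-adically convergent product of factors $1+ct^jw$, where $c\in K$ and $w$ is a monomial or $1$. The Berezinian is multiplicative.
\end{proof}

Let $A_s$ consist of the polynomials $f(x_1,\ldots,x_m|y_1,\ldots,y_n)$ that are symmetric in $x$ and in $y$ and satisfy $\frac{d}{dt}(f|_{x_1=y_1=t})=0$. For $d=1$, it is proved in \cite{lz, gmz} that restriction to diagonal matrices is an isomorphism $R\to A_s$. It is also proved there that $R$ is generated by $B$ and the polynomials
$$u_k(X)=\det(X_{11})^p\Ber(X)^k,\qquad 0<k<p.$$
Since $u_k$ is homogeneous, it is the leading coefficient of $u_k(1+tX)$, and so $u_k\in B$. Denoting the restriction of $C_r$ by $c_r$, we obtain the following.

\begin{pr}
If $d=1$, then $R=B$. The algebra $A_s$ is generated by the elements $c_r(x|y)$, $\sigma_i(x)^p$ and $\sigma_j(y)^p$.
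\end{pr}

\section{Invariants of small degree}

We draw a monomial of $A$ as a graph. Each factor $(X_a)_{ij}$ is an arrow $j\to i$ with label $a$, and the vertex $i$ has the parity of $v_i$. The set of all copies of one arrow is called a {\it bundle}. An odd variable occurs at most once, so a bundle of size greater than one joins vertices of the same parity. In a monomial of an invariant, the same number of arrows enter and leave each vertex. We call such a monomial {\it cyclic} if its bundles form disjoint oriented cycles and, within each cycle, all vertices have the same parity.

\begin{lm}
Let $f\in R$ be homogeneous of degree $r\leq\min(m,n)$. If all cyclic monomials have coefficient zero in $f$, then $f=0$.
\end{lm}
\begin{proof}
Since $G$ is dense in the superspace of all supermatrices,
\begin{equation}\label{trace}
f(gY_1,\ldots,gY_d)=f(Y_1g,\ldots,Y_dg)
\end{equation}
for arbitrary supermatrices $g,Y_1,\ldots,Y_d$. Let $v$ be a vertex of a monomial $\mu$ of $f$. Let $b_1,\ldots,b_k$ be the bundles that end at $v$, and write $|b|$ for the size of a bundle $b$. Choose distinct indices $u_1,\ldots,u_k$, different from the other vertices of $\mu$, such that $u_i$ has the parity of $v$ whenever $|b_i|>1$. The parities of the remaining $u_i$ may be prescribed arbitrarily. This is possible because $\mu$ has at most $r-k$ vertices besides $v$.

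For each bundle $b$ of $\mu$, place a free variable $z_b$ of the appropriate parity in the corresponding entry of the tuple $Y$, except that $z_{b_i}$ is placed in row $u_i$ instead of row $v$. All other entries of $Y$ are zero. Let $g$ have free variables $t_i$ in the positions $(v,u_i)$, ones in the diagonal positions of the other vertices of $\mu$, and zeros elsewhere.

Compare the coefficients of $\prod_b z_b^{|b|}\prod_i t_i^{|b_i|}$ in (\ref{trace}). This monomial is nonzero, since each variable with exponent greater than one is even. On the left we get the coefficient of $\mu$ in $f$, up to sign. On the right we get a linear combination of coefficients of monomials whose vertices are $u_1,\ldots,u_k$ and the other vertices of $\mu$. If $k>1$, these monomials have more vertices than $\mu$.

By descending induction on the number of vertices, it remains to consider those $\mu$ in which exactly one bundle ends at each vertex. Then exactly one bundle starts at each vertex. The bundles form disjoint cycles, and their size is constant along each cycle. If this size exceeds one, all vertices of the cycle have the same parity. If it equals one, the above move with $k=1$ changes the parity of any chosen vertex of the cycle and changes the coefficient only by a sign. Thus we reach a cyclic monomial.
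\end{proof}

A word is {\it primitive} if it is not a proper power. Let ${\cal U}$ contain one primitive word in $X_1,\ldots,X_d$ from each class under cyclic rotation.

\begin{ter}
If $r\leq\min(m,n)$, then $R$ and $B$ have the same component of degree $r$. It is isomorphic to the component of degree $r$ of $\bigotimes_{u\in{\cal U}}A_s(u)$. Here $A_s(u)$ is the algebra $A_s$ in $r+r$ variables $x_{u,i}$, $y_{u,j}$, whose degree is the length $|u|$.
\end{ter}
\begin{proof}
For a word $w=X_{a_1}\cdots X_{a_l}$, let $M_w(t)$ be the following representation of the free algebra. It has a basis $e_1,\ldots,e_l$ with $X_{a_k}e_{k+1}=e_k$ for $k<l$ and $X_{a_l}e_1=te_l$, and all other products are zero. Let $M_w^c(t)$ be the same representation on an odd space.

Let $f\in R$ have degree $r$. Call a set of variables $x_{u,i}$, $y_{u,j}$ {\it admissible} if the degrees of its $x$'s have sum at most $r$, and the same holds for its $y$'s. For an admissible set, evaluate $f$ on the direct sum of the representations $M_u(x_{u,i})$, $M^c_u(y_{u,j})$ and a zero representation. On pairs of ordinary representations, the value of $f$ depends only on their semisimplifications, and $M_u(0)$ is nilpotent. So these values are compatible with setting variables equal to zero. They define one polynomial $\bar f$ of degree $r$, which is symmetric in the $x_{u,i}$ and in the $y_{u,j}$ for each $u$.

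The map $f\mapsto\bar f$ is injective. Indeed, a generic tuple supported on the arrows of a cyclic monomial is a direct sum of representations $M_w(t)$, $M_w^c(t)$ and a zero representation. If $w=u^k$, then $M_w(t)$ has the same semisimplification as $\bigoplus M_u(\zeta)$, where $\zeta$ runs over the roots of $\zeta^k=t$ with multiplicities. Hence $\bar f=0$ forces all cyclic coefficients of $f$ to vanish, and Lemma 2.1 applies.

Next, $\bar f\in\bigotimes_uA_s(u)$. To see this, fix $u$ and consider the coefficient in $\bar f$ of a monomial in the variables other than $x_{u,1},y_{u,1}$. If this coefficient is not constant, then the variables of the monomial, together with $x_{u,1}$ and $y_{u,1}$, form an admissible set. The summand $M_u(x_{u,1})\oplus M^c_u(y_{u,1})$ is the value, at a diagonal $Z$, of a representation $M_u(Z)$ defined by the same formulas for any $(1|1)$-supermatrix $Z$. As a function of $Z$, $f$ is $GL(1|1)$-invariant. This gives the derivative condition.

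Finally, let $u,u'\in{\cal U}$. The operator $u$ is nilpotent on $M_{u'}(t)$ if $u'\neq u$. On $M_u(t)$ it has a single nonzero eigenvalue $t$, by primitivity. So $C_k(u)$, $\sigma_i(u_{00})^p$ and $\sigma_j(u_{11})^p$ restrict to $c_k(x_u|y_u)$, $\sigma_i(x_u)^p$ and $\sigma_j(y_u)^p$. By Proposition 1.1, the component of degree $r$ of $B$ maps onto that of $\bigotimes_uA_s(u)$.
\end{proof}

\section{Localization at discriminants}

Fix $Y=X_a$. Let $\chi_0,\chi_1\in F[t]$ be the monic polynomials with $\chi_0(t^p)=\det(t-Y_{00})^p$ and $\chi_1(t^p)=\det(t-Y_{11})^p$. Denote the discriminant of $\chi_0\chi_1$ by $D_a\in F$. Adjoin to $F$ universal roots $\tau_1,\ldots,\tau_m$ of $\chi_0$ and $\tau_{m+1},\ldots,\tau_{m+n}$ of $\chi_1$. The resulting algebra is a free $F$-module.

Given a partition ${\cal P}$ of $\{1,\ldots,m+n\}$, invert the differences $\tau_i-\tau_j$ with $i,j$ in different parts, and call the result $F_{\cal P}$. We write $A_{\cal P}=F_{\cal P}\otimes_FA$, and similarly $R_{\cal P}$ and $B_{\cal P}$. Since $F_{\cal P}$ is flat over $F$, we have $R_{\cal P}=(A_{\cal P})^G$.

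\begin{lm}
There are orthogonal idempotents $e_J\in F_{\cal P}[Y]$, for $J\in{\cal P}$, with sum $1$ and the following property. At each $K$-point, $e_J$ projects onto the sum of the generalized eigenspaces of $Y^p$ with eigenvalues $\tau_i$, $i\in J$.
\end{lm}
\begin{proof}
Modulo the odd variables, $Y^p$ is block diagonal, and its blocks have characteristic polynomials $\chi_0$ and $\chi_1$. So $Y$ is annihilated by $\prod_i(t^p-\tau_i)^N$ for some $N$. Apply the Chinese remainder theorem.
\end{proof}

\begin{ter}
The algebra $R[D_a^{-1}]$ is generated over $F[D_a^{-1}]$ by the supertraces of monomials. If $d\geq 2$, then
$$R=B[D_1^{-1}]\cap B[D_2^{-1}],$$
the intersection being taken in $A[D_1^{-1},D_2^{-1}]$.
\end{ter}
\begin{proof}
Let ${\cal P}$ be the partition into singletons. Then $F_{\cal P}$ is faithfully flat over $F[D_a^{-1}]$, so it suffices to prove that supertraces generate $R_{\cal P}$ over $F_{\cal P}$.

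The idempotents $e_1,\ldots,e_{m+n}$ have rank $(1|0)$ or $(0|1)$. Over a local superalgebra they can be simultaneously conjugated to the diagonal matrix units. Therefore an element $f\in R_{\cal P}$ is determined by its restriction to the closed subscheme on which the $e_i$ equal these matrix units.

Being invariant under the diagonal torus, $f$ is an $F_{\cal P}$-linear combination of products of cycles $(X_{a_1})_{i_1i_2}\cdots(X_{a_k})_{i_ki_1}$. On our subscheme such a cycle agrees, up to sign, with the invariant $\str(e_{i_1}X_{a_1}\cdots e_{i_k}X_{a_k})$. Since $e_i\in F_{\cal P}[Y]$, the first statement follows.

The elements $D_1$ and $D_2$ are nonzero polynomials in disjoint sets of even variables. Hence $A[D_1^{-1}]\cap A[D_2^{-1}]=A$. Taking invariants gives the second statement.
\end{proof}

\section{The supergroup $GL(1|1)$}

In this section $m=n=1$. Write
$$X_i=\begin{pmatrix}a_i&\beta_i\\ \gamma_i&y_i\end{pmatrix},\qquad s_i=a_i-y_i.$$
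The odd matrix units act by anticommuting odd derivations $Q_+$, $Q_-$ of square zero. Omitting the index $i$, we have
$$Q_+y=\gamma,\quad Q_+\beta=-s,\quad Q_-y=\beta,\quad Q_-\gamma=s,\quad Q_+\gamma=Q_-\beta=Q_\pm s=0.$$
Give $\gamma$ weight $1$, $\beta$ weight $-1$, and $a,y$ weight $0$. Then $A$ is a graded module over the exterior algebra $\Lambda=\Lambda(Q_+,Q_-)$. The algebra $R$ consists of the elements of weight zero that are killed by $Q_\pm$. Let $N$ be the image under $Q_+Q_-$ of the weight zero part of $A$. It is an ideal of $R$.

\begin{lm}(compare with \cite{adm})
Let $M$ be a graded $\Lambda$-module with bounded weights. If $Q_+$ and $Q_-$ both have zero homology on $M$, then $M$ is free.
\end{lm}
\begin{proof}
Free $\Lambda$-modules are injective. After splitting off a free summand, we may assume that $Q_+Q_-M=0$. Let $v\neq 0$ have the lowest weight. Then $Q_-v=0$, so $v=Q_-u$ for some $u$, and hence $Q_+v=0$. Thus $v=Q_+u'$ with $u'$ of lower weight, a contradiction.
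\end{proof}

Put
$$\beta_i'=y_i^{p-1}\beta_i,\qquad \gamma_i'=y_i^{p-1}\gamma_i,\qquad s_i'=y_i^{p-1}s_i-y_i^{p-2}\beta_i\gamma_i.$$
These elements span a submodule $\Omega_i$, with $Q_-\gamma_i'=s_i'=-Q_+\beta_i'$. It is isomorphic to the radical of $\Lambda$. We have $y_i^p+s_i'=y_i^p\Ber(X_i)$. Replacing $X_i$ by $1+tX_i$ and comparing the coefficients of $t^p$ gives $s_i'=C_p(X_i)$.

For a subset $I=\{i_0<\ldots<i_{2j}\}$ of $\{1,\ldots,d\}$, set
\begin{equation}\label{omega}
\omega_I=\sum_\pi\sgn(\pi)\,s'_{\pi(i_0)}\,\beta'_{\pi(i_1)}\cdots\beta'_{\pi(i_j)}\,\gamma'_{\pi(i_{j+1})}\cdots\gamma'_{\pi(i_{2j})}.
\end{equation}
The sum is over the permutations $\pi$ of $I$ that increase on $\{i_1,\ldots,i_j\}$ and on $\{i_{j+1},\ldots,i_{2j}\}$. Each term of $Q_\pm\omega_I$ contains two commuting factors $s'$, and the terms cancel in pairs when these two indices are interchanged. So $\omega_I\in R$.

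\begin{pr}
The quotient $R/N$ is a free $K[y_1^p,\ldots,y_d^p]$-module with basis $1$ and $\omega_I$, where $|I|$ is odd. We have $a_i^p\equiv y_i^p\pmod N$. The image of $B$ in $R/N$ is the submodule generated by $1$ and the $\omega_I$ with $|I|=1$.
\end{pr}
\begin{proof}
With respect to $Q_+$, the algebra $K[y,s,\beta,\gamma]$ is the tensor product of the de Rham complex $K[y,\gamma]$ and the Koszul complex $K[s,\beta]$. So its homology is free over $K[y^p]$ with basis $1,\gamma'$. Similarly, its $Q_-$-homology has basis $1,\beta'$. Thus the inclusion of $K[y^p]\otimes(K\oplus\Omega)$ induces isomorphisms on both homologies. By Lemma 4.1 its cokernel is free. Taking the tensor product over $i$, we obtain
$$A=\Big(K[y_1^p,\ldots,y_d^p]\otimes\bigoplus_I\Omega_I\Big)\oplus(\text{a free module}),\qquad \Omega_I=\bigotimes_{i\in I}\Omega_i,$$
where $I$ runs over all subsets. Free summands do not contribute to $R/N$.

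Let $|I|=k>0$. Up to free summands, $\Omega_I$ is the $k$-th syzygy of the trivial module $K$. The socle of this syzygy is the socle of the $(k-1)$-st term of the minimal free resolution of $K$. It has the weights $k-1,k-3,\ldots,1-k$, each once. So $\Omega_I$ contributes one dimension if $k$ is odd, and nothing if $k$ is even. Every monomial in $Q_+Q_-\Omega_I$ has at least two factors $s'$, so $\omega_I$ is nonzero modulo $N$. This proves the first statement. The second holds because $s_i=Q_-Q_+y_i\in N$.

Let $B'\subseteq R$ be the preimage of the submodule generated by $1$ and the $s_i'$. It is a subalgebra, since $s_i's_j'=Q_+Q_-(\beta_i'\gamma_j')\in N$, and it contains $F$. For a monomial $w$, the substitution $X\mapsto w$ is a $G$-equivariant homomorphism from the algebra of one supermatrix to $A$, so it maps $N$ into $N$. It sends $y^p$ to a product of elements $y_i^p$, and $y^p+s'=y^p\Ber(X)$ to a product of elements $y_i^p+s_i'$. By the first statement for $d=1$, it therefore maps every invariant into $B'$. Thus $B\subseteq B'$. Conversely, $y_i^p$ and $s_i'=C_p(X_i)$ belong to $B$.
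\end{proof}

\begin{rem}
The same proof applies in characteristic zero to $K[G^d]$, where $G=GL(1|1)$. The de Rham cohomology of $K[y^{\pm1}]$ has basis $1,dy/y$. So one takes $\beta'=\beta/y$, $\gamma'=\gamma/y$, $s'=\Ber(X)-1$, and replaces $K[y^p]$ by $K$. It follows that for $d\geq 3$ the algebra $K[G^d]^G$ is not generated by the supercharacters of words in $X_1^{\pm1},\ldots,X_d^{\pm1}$.
\end{rem}

\section{Restriction from $GL(m|1)$ to a Levi subsupergroup}

In this section $n=1$ and $p>m+1$. Let $V'=\langle v_1,\ldots,v_{m-1}\rangle$, $V''=\langle v_m,v_{m+1}\rangle$ and $L=GL(V')\times GL(V'')$. Restriction to block diagonal supermatrices is an $L$-morphism
$$\rho:A\to A_L=A_{m-1|0}\otimes A_{1|1}.$$

Let $H$ be $G$ or $L$, with even subgroup $H_0$ and odd part $E_H$ of the Lie superalgebra. We call an $H_0$-module or an $H$-supermodule {\it good} if it has a good filtration over $H_0$. Good modules have no higher $H_0$-cohomology. They are closed under tensor products, direct summands, quotients by good submodules, and restriction to Levi subgroups (see \cite[II.4]{jan} and \cite{mat}). The symmetric and exterior powers of $V_0$ and $V_0^*$ are good, and so is $A_{m|0}$. Therefore $A$, $A_L$, $K[E_H]$ and $\Lambda(E_H)$ are good.

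For a good $H$-supermodule $M$, put
$${\cal C}_H(M)=(K[E_H]\otimes M)^{H_0},\qquad (\partial f)(x)=x\cdot f(x).$$
Here $E_H$ is regarded as an ordinary vector space, and $f$ as an equivariant polynomial map $E_H\to M$. The even element $x^2$ commutes with $x$, so it kills $f(x)$, and $\partial^2=0$. Thus ${\cal C}_H(M)$ is a complex graded by polynomial degree, and its $H^0$ is $M^H$. The functor ${\cal C}_H$ preserves short exact sequences of good supermodules. We extend it to complexes by taking direct sums along the diagonals.

\begin{lm}
If $M$ is a good $H_0$-module, then ${\cal C}_H(\Dist(H)\otimes_{\Dist(H_0)}M)$ has cohomology only in degree zero. There it is naturally isomorphic to $M^{H_0}$.
\end{lm}
\begin{proof}
Use the PBW filtration (see \cite{bk}). Before taking invariants, the associated graded complex is the Koszul complex $K[E_H]\otimes\Lambda(E_H)\otimes M$. It is the direct sum of $\Lambda^{top}(E_H)\otimes M\simeq M$ in degree zero and of bounded exact complexes of good modules. The latter remain exact after taking $H_0$-invariants.
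\end{proof}

Put $\Pi_H=\Dist(H)\otimes_{\Dist(H_0)}K$. For a good $H$-supermodule $M$, Lemma 5.1, the tensor identity and the augmentation $\Pi_H\to K$ give a natural map
$$\nu_M:M^{H_0}\simeq(\Pi_H\otimes M)^H\to M^H.$$
Denote its image by $N_H(M)$. Then $N_L(A_L)=R_{m-1|0}\otimes N$, with $N$ as in Section 4.

Write $E=E_+\oplus E_-$, where $E_+=\Hom(V_1,V_0)$ and $E_-=\Hom(V_0,V_1)$. Let $x_\pm\in E_\pm$ be the odd matrix units of $V''$. Let $\Delta_\pm$ be the $G$-supermodule obtained from the trivial module of the parabolic subsupergroup $G_0E_\mp$ by tensoring up to $\Dist(G)$. As a $G_0$-module it is $\Lambda(E_\pm)$. There are exact sequences of good supermodules
\begin{equation}\label{kac}
0\to J_\pm\to\Delta_\pm\to K\to 0,
\end{equation}
and $\Delta_+\otimes\Delta_-\simeq\Pi_G$. By the PBW theorem, $\Pi_G$ is induced as an $L$-supermodule from the good $L_0$-module $\Lambda(E/E_L)$, and its augmentation factors through the summand $\Pi_L$. So for a good $L$-supermodule $M$, the complex ${\cal C}_L(\Pi_G\otimes M)$ has cohomology only in degree zero, and the image of $(\Pi_G\otimes M)^L$ in $M^L$ is $N_L(M)$.

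\begin{lm}
Let $Z$ be a tensor product of several copies of $\Delta_-$ and $J_-$. Let $A^\alpha$ and $A_L^\alpha$ be the components of a fixed multidegree $\alpha$. For all large $k$, the restriction map
$${\cal C}_G(J_+^{\otimes k}\otimes Z\otimes A^\alpha)\to{\cal C}_L(J_+^{\otimes k}\otimes Z\otimes A_L^\alpha)$$
is a quasi-isomorphism. The same holds with $+$ and $-$ interchanged.
\end{lm}
\begin{proof}
We use two gradings. The {\it height} is the weight for the torus that scales $V_0$. The {\it level} is the weight for the torus that scales $V''$. All heights of $J_+$ are positive. Take $k$ so large that all heights of $J_+^{\otimes k}\otimes Z\otimes A^\alpha$ are nonnegative.

Filter both complexes by the degree $b$ in the coordinates of $E_-$. This filtration is finite in each degree, so it suffices to compare the associated graded complexes. Put
$$Y=S^b(E_-^*)\otimes J_+^{\otimes k}\otimes Z\otimes A^\alpha,\qquad Y'=S^b((Kx_-)^*)\otimes J_+^{\otimes k}\otimes Z\otimes A_L^\alpha,$$
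where $E_+$ acts trivially on the first factor of $Y$, and $x_+$ on that of $Y'$. Let $Y_a$ and $Y_a'$ be the components of height $a$, so that $a\geq 0$. The graded piece for $G$ is $\bigoplus_a(S^a(E_+^*)\otimes Y_a)^{G_0}$, with differential given by the action of $E_+$.

Let $P=L_0\ltimes U$ be the stabilizer in $G_0$ of the line $Kx_+$, and let $\chi=(Kx_+)^*$. Then $G_0/P$ is a projective space, and for $a\geq 0$
$$H^i(P,\chi^a\otimes Y_a)=H^i(G_0,S^a(E_+^*)\otimes Y_a).$$
This vanishes for $i>0$. So our graded piece computes the hypercohomology ${\bf H}^*(P,{\cal Y})$ of the bounded complex ${\cal Y}=\bigoplus_a\chi^a\otimes Y_a$ with differential $x_+$. In the same way, the graded piece for $L$ computes ${\bf H}^*(L_0,{\cal Y}')$, where ${\cal Y}'=\bigoplus_a\chi^a\otimes Y_a'$.

The character $\chi$ has level zero. We compute the homology of $x_+$ on each tensor factor of $Y$.

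The space $S^b(E_-^*)$ has nonpositive levels, and its part of level zero is $S^b((Kx_-)^*)$.

The levels of $\Delta_\pm$ and $J_\pm$ have absolute value at most $m-1<p$. On the part of level $l$, the operator $x_+x_-+x_-x_+$ acts as $l$. So the homology of $x_+$ on these modules is concentrated in level zero.

As an $L$-supermodule, $A=A_L\otimes K[\xi]\otimes K[\eta]$. Here $\xi$ and $\eta$ are the coordinates on the blocks $\Hom(V',V'')$ and $\Hom(V'',V')$, and they have levels $-1$ and $1$. The operator $x_+$ maps the odd variables $\eta$ bijectively onto the even ones, up to signs. So $K[\eta]$ is a Koszul complex with homology $K$.

By the K\"unneth formula, $H^*({\cal Y})$ has only nonpositive levels, and its part of level zero maps isomorphically onto $H^*({\cal Y}')$.

The group $U=\Hom(V',Kv_m)$ has level one. Let $M$ be a $P$-module with nonpositive levels. The normalized cochains of $U$ of positive degree with values in $M$ have negative levels, and $U$ fixes the part $M_0$ of level zero. Hence
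$$H^*(P,M)=H^*(L_0,M_0)=H^*(L_0,M).$$
Applying this to the cohomology modules of ${\cal Y}$, we conclude that the maps
$${\bf H}^*(P,{\cal Y})\to{\bf H}^*(L_0,{\cal Y})\to{\bf H}^*(L_0,{\cal Y}')$$
are isomorphisms.

For the last statement, use the stabilizer of $Kx_-$, reverse the signs of heights and levels, and interchange $\xi$ and $\eta$.
\end{proof}

\begin{pr}
The map $\rho$ induces an isomorphism
$$R/N_G(A)\simeq R_{m-1|0}\otimes(R_{1|1}/N).$$
\end{pr}
\begin{proof}
Call a complex ${\cal X}$ of good $G$-supermodules {\it regular} if the map ${\cal C}_G({\cal X}\otimes A)\to{\cal C}_L({\cal X}\otimes A_L)$ is a quasi-isomorphism. Regular complexes are closed under shifts, cones and increasing unions.

Splicing the sequences (\ref{kac}), we get resolutions ${\cal F}_\pm\to K$ with terms $\Delta_\pm\otimes J_\pm^{\otimes i}$ in degrees $-i\leq 0$. Let ${\cal E}_\pm$ be the cone of ${\cal F}_\pm\to K$. Its subcomplex in degrees $\geq -k$ is a coresolution of $J_\pm^{\otimes k}[k]$ by good supermodules. By Lemma 5.2, ${\cal E}_-$ is regular, and so is ${\cal E}_+\otimes Z$ for each term $Z$ of ${\cal E}_-$. Hence ${\cal E}_+$ and ${\cal E}_+\otimes{\cal E}_-$ are regular.

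The triangle ${\cal F}_+\otimes{\cal E}_-\to{\cal E}_-\to{\cal E}_+\otimes{\cal E}_-$ shows that ${\cal F}_+\otimes{\cal E}_-$ is regular. The cone ${\cal E}$ of the composite ${\cal F}_+\otimes{\cal F}_-\to{\cal F}_+\to K$ is an extension of ${\cal E}_+$ by ${\cal F}_+\otimes{\cal E}_-$. Thus ${\cal E}$ is regular.

Each term of ${\cal F}_+\otimes{\cal F}_-$ is the tensor product of $\Pi_G$ with a good supermodule. Let $(H,M)$ be $(G,A)$ or $(L,A_L)$. By Lemma 5.1, the complex ${\cal C}_H({\cal F}_+\otimes{\cal F}_-\otimes M)$ is quasi-isomorphic to $({\cal F}_+\otimes{\cal F}_-\otimes M)^H$. This complex lies in nonpositive degrees and ends with $(\Pi_G\otimes M)^H$. Therefore $H^0({\cal C}_H({\cal E}\otimes M))=M^H/N_H(M)$, and the regularity of ${\cal E}$ gives the claim.
\end{proof}

\section{Generators of the algebra of invariants}

\begin{lm}
Let $n=1$ and $p>m+1$. Then $N_G(A)$ is contained in the subalgebra generated by the supertraces of monomials.
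\end{lm}
\begin{proof}
For a sequence ${\bf a}=(a_1,\ldots,a_r)$, consider the $G$-morphism
$$\pi_{\bf a}:\End(V^{\otimes r})\to A,\qquad\phi\mapsto\str(\phi\circ(X_{a_1}\otimes\cdots\otimes X_{a_r})).$$
It sends the permutations of the tensor factors to products of supertraces of monomials. Let $f$ be the projection of $V$ onto $V_1$.

Since $p>m$, the nonzero exterior powers of $V_0$ and $V_0^*$ are direct summands of tensor powers. So each $G_0$-invariant in $A$ comes from an invariant that is multilinear in the off-diagonal columns and rows. These columns and rows occur in equal numbers, and can be paired into $m\times m$ matrices. By Donkin's theorem, $A^{G_0}$ is therefore spanned by products of supertraces of words in $f$ and the $X_a$. In other words, it is spanned by the elements
\begin{equation}\label{span}
\pi_{\bf a}\big(\sigma\circ(f^{\otimes j}\otimes 1^{\otimes(r-j)})\circ\sigma'\big),\qquad\sigma,\sigma'\in S_r.
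\end{equation}

The antisymmetrizer $\sum_{\sigma\in S_{m+1}}\sgn(\sigma)\sigma$ annihilates $(1-f)^{\otimes(m+1)}$, and it multiplies $f^{\otimes(m+1)}$ by $(m+1)!\neq 0$. So $f^{\otimes(m+1)}$ is a linear combination of terms with fewer factors $f$. Hence we may assume that $j\leq m$ in (\ref{span}).

For $j\leq m$, the $G$-supermodule $V^{\otimes j}$ is generated by $v_1\otimes\cdots\otimes v_j$, and the weight space of this vector is spanned by its permutations. So $\End(V^{\otimes j})^G$ is spanned by permutations. In particular, $\nu(f^{\otimes j})$ is a linear combination of permutations. By the naturality of $\nu$, the image of (\ref{span}) under $\nu_A$ is a linear combination of products of supertraces.
\end{proof}

\begin{ter}
Let $G=GL(m|1)$ and $p>m+1$. Restriction to block diagonal supermatrices induces an isomorphism
$$R/B\simeq R_{m-1|0}\otimes K[y_1^p,\ldots,y_d^p]\otimes\bigoplus_I K\omega_I,$$
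where $I$ runs over the subsets of $\{1,\ldots,d\}$ of odd size at least three and $\omega_I$ is given by (\ref{omega}). For each such $I$ there is an invariant $\widetilde\omega_I$, of degree $p$ in $X_i$ for $i\in I$ and independent of the other $X_i$, that restricts to $1\otimes\omega_I$ modulo $R_{m-1|0}\otimes N$. For any choice of these invariants,
$$R=B+\sum_I B\,\widetilde\omega_I.$$
\end{ter}
\begin{proof}
By Lemma 6.1, $N_G(A)\subseteq B$. In view of Propositions 5.1 and 4.1, it remains to find the image $\bar B$ of $B$ in $R_{m-1|0}\otimes(R_{1|1}/N)$. The Berezinian is multiplicative on direct sums, so $\rho(B)\subseteq R_{m-1|0}\otimes B_{1|1}$.

For one $(1|1)$-supermatrix we have $C_k\in N$ if $0<k<p$, because $R_{1|1}/N$ lives in degrees divisible by $p$. Hence $\str(w)$ maps to $\operatorname{tr}(w)\otimes 1$, and these elements generate $R_{m-1|0}\otimes 1$. Further, $((X_i)_{11})^p$ maps to $1\otimes y_i^p$. Since $p>m-1$, the element $C_p(X_i)$ maps to $1\otimes s_i'$. Thus $\bar B$ is the $R_{m-1|0}\otimes K[y_1^p,\ldots,y_d^p]$-submodule generated by $1$ and the $s_i'$. All statements follow, because the isomorphism of Proposition 5.1 preserves products and multidegrees.
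\end{proof}

\begin{rem}
The bound on $p$ cannot be lowered. The multilinear elements of the algebra generated by $B$ and the $\widetilde\omega_I$ are linear combinations of products of supertraces. By Theorem B of \cite{ceko}, if $p\leq m+1$, these do not exhaust the multilinear invariants for some $d$.
\end{rem}

We now return to arbitrary $m,n\geq 1$ and arbitrary odd $p$.

\begin{ter}
Suppose that $d\geq 3$, or that $d=2$ and $m,n\geq 2$. Then $R\neq B$. Moreover, if $M$ and $M'$ are large enough, the restriction map $R_{M|M'}\to R_{m|n}$ is not surjective.
\end{ter}
\begin{proof}
Let $Z_1,Z_2,Z_3$ be generic $(1|1)$-supermatrices, and let $A_{1|1}$, $B_{1|1}$ refer to them. Write $\omega=\omega_{\{1,2,3\}}$. Being an invariant, $\omega$ can be evaluated on any three even endomorphisms of a projective supermodule of rank $(1|1)$. We use Lemma 3.1 with $Y=X_1$.

Suppose that $d\geq 3$. Let ${\cal P}$ consist of $\{1,m+1\}$ and its complement, and let $e$ be the idempotent of the first part. Then
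$$\phi=\omega(eX_1e,\ eX_2e,\ eX_3e)\in R_{\cal P}.$$
Specialize $X_1$ to $Z_1\oplus 1$, the supermatrices $X_2,X_3$ to $Z_2\oplus 0$ and $Z_3\oplus 0$, and the remaining $X_i$ to zero. Send $\tau_1$ and $\tau_{m+1}$ to $a_1^p$ and $y_1^p$, and the other $\tau_i$ to $1$.

Suppose that $d=2$ and $m,n\geq 2$. Let ${\cal P}$ consist of $\{1,m+1\}$, $\{2,m+2\}$ and the rest, and let $e,e'$ be the first two idempotents. Then
$$\phi=\omega(eX_1e,\ eX_2e,\ eX_2e'X_2e)\in R_{\cal P}.$$
Specialize
$$X_1\mapsto\begin{pmatrix}Z_1&0\\0&1\end{pmatrix}\oplus(-1),\qquad X_2\mapsto\begin{pmatrix}Z_2&Z_3\\1&0\end{pmatrix}\oplus 0,$$
where the displayed blocks have size $(1|1)$. Send $\tau_1$ and $\tau_{m+1}$ to $a_1^p$ and $y_1^p$, send $\tau_2$ and $\tau_{m+2}$ to $1$, and send the other $\tau_i$ to $-1$.

In both cases we obtain a homomorphism $A_{\cal P}\to A_{1|1}[h^{-1}]$, where $h=(a_1^{2p}-1)(y_1^{2p}-1)$. It sends $e$, and $e'$ in the second case, to the projections onto the corresponding blocks. Hence it sends $\phi$ to $\omega(Z_1,Z_2,Z_3)$. By Lemma 1.1, it maps $B_{\cal P}$ into $B_{1|1}[h^{-1}]$.

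If $R=B$, then $\phi\in B_{\cal P}$, and so $h^k\omega\in B_{1|1}$ for some $k$. But $h\equiv(y_1^{2p}-1)^2\pmod N$, so this contradicts Proposition 4.1. Thus $R\neq B$.

Choose a degree $r$ in which $R$ and $B$ differ. If $M,M'\geq r$, then by Theorem 2.1 the image of $R_{M|M'}$ in degree $r$ lies in $B$.
\end{proof}

\begin{cor}
Let $m,n\geq 1$ and $p>m+n$. Then $R=B$ if and only if $d=1$, or $d=2$ and $\min(m,n)=1$.
\end{cor}
\begin{proof}
A change of parity interchanges $m$ and $n$ and inverts the Berezinian, so it preserves $R$ and $B$. Now apply Proposition 1.1 and Theorems 6.1 and 6.2.
\end{proof}

The invariants $\omega_I$ with $|I|\geq 3$ are nilpotent. This suggests that the analogue of Donkin's theorem may survive modulo nilpotent elements. The results above prove the following statement for $d=1$, for $GL(1|1)$, in degrees at most $\min(m,n)$, and after inverting any $D_a$. We have no proof in general.

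\begin{hyp}
If $p>m+n$, then $R$ is the sum of $B$ and the nilradical of $R$.
\end{hyp}

\begin{thebibliography}{99}
\bibitem{adm} J.F.Adams and H.R.Margolis, {\em Modules over the Steenrod algebra}, Topology, 10(1971), 271-282.
\bibitem{am} S.A.Amitsur, {\em On the characteristic polynomial of a sum of matrices}, Linear and Multilinear Algebra, 8(1980), 177-182.
\bibitem{ber} A.Berele, {\em Trace identities and ${\bf Z}/2{\bf Z}$-graded invariants}, Trans. Amer. Math. Soc., 309(1988), 581-589.
\bibitem{bz} V.A.Bovdi and A.N.Zubkov, {\em Super-representations of quivers and related polynomial semi-invariants}, Internat. J. Algebra Comput., 30(2020), 883-902.
\bibitem{bk} J.Brundan and J.Kujawa, {\em A new proof of the Mullineux conjecture}, J. Algebraic Combin., 18(2003), 13-39.
\bibitem{ceko} K.Coulembier, P.Etingof, A.Kleshchev and V.Ostrik, {\em Super invariant theory in positive characteristic}, arXiv:2211.11933.
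\bibitem{don} S.Donkin, {\em Invariants of several matrices}, Invent. Math., 110(1992), 389-401.
\bibitem{ds} M.Duflo and V.Serganova, {\em On associated variety for Lie superalgebras}, arXiv:math/0509198.
\bibitem{gmz} A.N.Grishkov, F.Marko and A.N.Zubkov, {\em Generators of supersymmetric polynomials in positive characteristic}, J. Algebra, 349(2012), 38-49.
\bibitem{jan} J.C.Jantzen, {\em Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.
\bibitem{lz} R.La Scala and A.N.Zubkov, {\em Donkin-Koppinen filtration for general linear supergroups}, Algebr. Represent. Theory, 15(2012), 883-899.
\bibitem{mat} O.Mathieu, {\em Filtrations of $G$-modules}, Ann. Sci. \'Ecole Norm. Sup., 23(1990), 625-644.
\bibitem{pr} C.Procesi, {\em The invariant theory of $n\times n$ matrices}, Adv. Math., 19(1976), 306-381.
\bibitem{ric} J.Rickard, {\em Idempotent modules in the stable category}, J. London Math. Soc., 56(1997), 149-170.
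\bibitem{ss} V.Serganova and A.Sherman, {\em Splitting quasireductive supergroups and volumes of supergrassmannians}, preprint, 2022.
\bibitem{z} A.N.Zubkov, {\em Notes on the Duflo-Serganova functor in positive characteristic}, arXiv:2503.16143.
\end{thebibliography}
\end{document}
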